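\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal B}
\newcommand{\Ham}{\mathsf H}

\title[The reflection relation]{A layered anisotropic medium is determined by its reflection relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reflection relation of a layered medium lists the travel times of rays that enter through a piece of the boundary, reflect once off a layer, and return. We prove that it determines the layers and the entire slowness surface, up to a change of coordinates, in the region lit by the rays. In dimension three, quasi-pressure reflections at arbitrarily small angles suffice under an explicit pointwise condition, which holds for an open dense set of stiffness tensors and layer normals. All 21 density-normalized elastic parameters are then determined in Cartesian coordinates. If converted waves are included, the slowness surface is determined in every dimension without this condition. No convexity is assumed, caustics are allowed, and the arrivals are not labelled by their reflectors.
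\end{abstract}

\maketitle

\section{Introduction}

De Hoop, Ilmavirta, Lassas and Saksala \cite{dHILS} showed that single scattering measurements determine the Finsler geometry of the fastest elastic wave. Their data, the broken scattering relation, is recorded on the whole boundary, and it requires every interior point to scatter every incoming direction into every outgoing one.

A stratified Earth does not scatter in this way. At each point it is singular in just one codirection, the normal of the layer, and an incoming ray is reflected according to Snell's law. Recovering the medium from these reflections, with the layers unknown, is the problem of reflection tomography. In this paper we prove uniqueness for it, for smooth, laterally varying and fully anisotropic media, with measurements on a part of the boundary.

\subsection*{Statement of the results}
Let $M$ be a smooth manifold with boundary, of dimension $n\ge2$. It need not be compact.

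\begin{definition}\label{def:medium}
A layered medium on $M$ consists of the following.
\begin{enumerate}[(i)]
\item A real symmetric $m\times m$ matrix $C(x,\xi)$ whose entries are quadratic forms in $\xi\in T_x^*M$, smooth in $x$. For $\xi\ne0$ its eigenvalues satisfy $\lambda_1>\lambda_2\ge\dots\ge\lambda_m>0$.
\item A smooth function $f\colon M\to[0,\infty)$ with $df\neq0$ and $f^{-1}(0)=\p M$.
\end{enumerate}
The level sets of $f$ are the layers. The slowness polynomial is $P=\det(I-C)$, and its zero set is the slowness surface.
\end{definition}

The case $m=1$ is Riemannian geometry. An \emph{elastic medium} has $M\subset\R^3$ and $C_{il}=\sum_{j,k}c_{ijkl}\xi_j\xi_k$, where the density-normalized stiffness tensor satisfies $c_{ijkl}=c_{jikl}=c_{klij}$. The function $\sqrt{\lambda_1}$ is dual to a reversible Finsler metric, that of quasi-pressure waves. We call these P-waves for short.

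A covector with $\lambda_j=1$ is \emph{regular} if the multiplicity of $\lambda_j$ is constant near it in $T^*M$. Then $\lambda_j$ is smooth there. A \emph{ray} is a Hamiltonian curve of $\sqrt{\lambda_j}$ consisting of regular covectors with $\lambda_j=1$, and it is a \emph{P-ray} if $j=1$.

Fix an open set $\Gamma\subset\p M$. A ray $\gamma\colon[0,T]\to T^*M$, $T\ge0$, is \emph{descending} if it starts over $\Gamma$, the derivative of $f$ along it is positive at both ends, and
\[
0<f(\gamma(t))<f(\gamma(T))\quad\text{for }0<t<T.
\]
It may turn and pass through caustics on the way.

\begin{definition}\label{def:R}
The reflection relation $R$ is the set of triples $(v,w,t)$ for which there are descending rays starting at $v$ and $w$, of total duration $t$, whose final covectors $\xi,\eta$ lie over the same point and satisfy $\xi+\eta\in\R\,df$. We write $R^{P}$ for the part where the first ray is a P-ray, and $R^{PP}$ for the part where both are.
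\end{definition}

We call such a triple an \emph{event}. It does not say where, or on which layer, the reflection took place.

We compare two layered media $(M,C,f)$ and $(\tilde M,\tilde C,\tilde f)$ with the same $n$ and $m$. They \emph{agree on $\Gamma$} if $\Gamma$ is an open subset of both boundaries and $TM|_\Gamma$ is identified with $T\tilde M|_\Gamma$ by a bundle isomorphism that fixes $T\Gamma$, preserves the inward side, and takes $P$ to $\tilde P$. An \emph{equivalence} on an open set $\Omega\subset M$ is an open embedding $\phi\colon\Omega\to\tilde M$ such that
\[
\phi^*\tilde P=P,\qquad \phi^*d\tilde f\ \text{ is a positive multiple of }df,
\]
and such that $\phi$ and $d\phi$ are the given identifications over $\Omega\cap\Gamma$. An equivalence is in particular an isometry of the Finsler metrics of P-waves.

Our first theorem uses only P-waves. A point $x$ is \emph{lit} if a positive multiple of $df(x)$ is the final covector of a descending P-ray. The \emph{normal curves} are the integral curves of $\p_\xi\lambda_1(x,df)$, the Finsler normal of the layers.

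\begin{definition}\label{def:generic}
Let $n=m=3$. A point $x$ is generic if $C=C(x,\cdot)$ and $\nu=df(x)$ have the following properties.
\begin{enumerate}
\item[(G1)] The discriminant of $r\mapsto\det C(\xi+r\nu)$, a form of degree $30$ in $\xi\in\C^3/\C\nu$, has $30$ distinct zeros in $\PP^1$.
\item[(G2)] The three polynomials
\[
r\mapsto\big(\p_{\xi_i}\det(\tau^2I-C)\big)(\xi+r\nu),\qquad i=1,2,3,
\]
are linearly independent for all but finitely many points $[\xi,\tau]$ of the projective plane of $(\C^3/\C\nu)\times\C$.
\end{enumerate}
\end{definition}

Condition (G1) says that the complex curve $\det C(\xi)=0$ is smooth and that its projection from $[\nu]$ is simply branched.

\begin{theorem}\label{thm:PP}
Let two layered media with $n=m=3$ agree on $\Gamma$, and suppose that $R^{PP}\subset\tilde R^{PP}$. Let $\Omega\subset M$ be the open set of points joined to $\Gamma$ by a segment of a normal curve all of whose points are lit and generic. Then there is an equivalence on $\Omega$.
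\end{theorem}

The proof uses only an arbitrarily small neighborhood of the events with $v=w$. The second medium is not assumed to be generic.

\begin{proposition}[Proven in section~\ref{sec:tensor}]\label{prop:generic}
For elastic media, conditions \textup{(G1)} and \textup{(G2)} hold for all pairs $(c,\nu)\in\R^{21}\times\R^3$ outside a proper algebraic subset.
\end{proposition}

Our second theorem adds converted waves and drops genericity. Let $Z$ be the multiple of the vector field $\p_\xi\det C(x,df)$ with $Zf=1$. Its flow maps layers to layers, so it acts on covectors of the layers. A covector $p$ of a layer is \emph{fully lit} if the line of covectors of $M$ restricting to $p$ meets $\{\lambda_1<1\}$, and every zero of $P$ on this line is, up to sign, the final covector of a descending ray.

\begin{theorem}\label{thm:converted}
Let two layered media, with any $n\geq2$ and $m\ge1$, agree on $\Gamma$, and suppose that $R^{P}\subset\tilde R^{P}$.
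\begin{enumerate}[(i)]
\item Let $\Omega\subset M$ be the open set of base points of those covectors that the backward flow of $Z$ carries to $\Gamma$ through fully lit covectors. Then there is an equivalence on $\Omega$.
\item Suppose that $f\colon M\to[0,S)$ is proper and onto, that $\Gamma=\p M$, and that there is a fully lit covector at every point. Then there is an equivalence on $M$.
\end{enumerate}
\end{theorem}

In elasticity the change of coordinates can usually be removed.

\begin{theorem}\label{thm:cartesian}
Let two elastic media agree on $\Gamma$ under the Euclidean identification, with $c=\tilde c$ on $\Gamma$. Let $\phi$ be an equivalence on an open set $\Omega$, each component of which meets $\Gamma$. If the complex curve $\det C(x,\xi)=0$ is smooth for every $x\in\Omega$, then $\phi=\id$ and $c=\tilde c$ on $\Omega$.
\end{theorem}

The smoothness follows from (G1). So in the setting of theorem~\ref{thm:PP}, P-wave reflections and the boundary values of $c$ determine the layers and all 21 parameters in $\Omega$. If both media are isotropic, every equivalence is conformal, and the proof of theorem~\ref{thm:cartesian} again gives $\phi=\id$.

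\begin{remark}
Points near $\Gamma$ are always lit. If the layers form a strictly convex foliation in the sense of \cite{dHILS} and $\Gamma=\p M$, then all points with $df\neq0$ are lit, by the non-trapping lemma of that paper. Convexity is far from necessary. For example, in a horizontally stratified half-space with $\Gamma=\p M$, every point is lit, whatever the velocity profile.

Genericity in theorem~\ref{thm:PP} is required at each point of a normal curve. This is an open condition on the medium, but we do not claim that it is dense among tensor fields. It fails for isotropic media, to which theorem~\ref{thm:converted} applies instead.
\end{remark}

\subsection{Comparison with the broken scattering relation}
Kurylev, Lassas and Uhlmann \cite{KLU} proved that the broken scattering relation determines a compact Riemannian manifold of dimension at least three. Simple surfaces were treated in \cite{ILS} and reversible Finsler manifolds in \cite{dHILS}. These proofs single out the rays that focus at a common point, and thereby recover the boundary distance functions.

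That method is not available here. The relation $R^{PP}$ is a subset of dimension $2n-1$ of the broken scattering relation, which has dimension $3n-2$. A ray arriving at a point has only one reflected partner of each type, so the data do not show which events share a reflection point.

In fact the reflection relation does not determine a general reversible Finsler metric. On the half-space $s\geq0$, write covectors as $p\,dy+r\,ds$ and consider the slowness surface
\[
r=\pm\sqrt{1-|p|^2}+g(s,p).
\]
Here $g$ is smooth, small, odd in $p$, and compactly supported in $\{s>0,\ |p|<1\}$. This defines a reversible Finsler metric, which is not Riemannian if $g\ne0$. Let $K(p)=2\sqrt{1-|p|^2}$ be the difference of the two roots. A reflection at depth $s$ has horizontal offset $-s\,\p_pK$ and travel time $s(K-p\cdot\p_pK)$. Neither depends on $g$. Our theorems therefore depend on the algebraic nature of the slowness surface.

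\subsection{Elasticity and reflection seismology}
The Finsler description of P-waves is developed in \cite{dHILS2}. In the single scattering approximation, a contrast in the coefficients is mapped to the data by a Fourier integral operator \cite{SdH}. Its canonical relation pairs a covector in the wave front set of the contrast with the broken rays obeying Snell's law for that covector. In \cite{dHILS} this wave front set is all of $T^*M\setminus0$. Here it is the conormal bundle of a foliation. As in \cite{dHILS}, we take the travel times as given and do not analyze amplitudes.

Reflection travel times have been used to estimate wave speeds since the work of Dix \cite{Dix}; see \cite{Bishop,BL,Symes}. Converted waves are normally used after matching them with the P-wave reflections from the same layer \cite{GT}. In theorem~\ref{thm:converted} this matching is part of the conclusion. We know of no earlier uniqueness theorem for the nonlinear problem with general laterally varying media and unknown reflectors, even in the Riemannian case.

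\subsection{Related problems}
Travel times from point diffractors, instead of reflectors, determine a Riemannian metric \cite{dHHILU}. Transmission travel times do so under a convex foliation condition \cite{SUV}, but they determine a Finsler metric only up to a canonical transformation \cite{Ivanov,ES}. In anisotropic elasticity they have been used to recover some parameters of transversely isotropic media \cite{dHUV} and to study elliptically anisotropic planar media \cite{ISS}. The Dirichlet-to-Neumann map has been used for piecewise analytic media \cite{dHNZ} and for the boundary values of generic ones \cite{ISSW}.

We borrow three ideas. Equal data produce a canonical transformation conjugating the flows; this is standard, see \cite{ES}. Rays that only go down before the reflection and up after it have a unique reflection point, as in \cite{SdH2}. Finally, one sheet of a slowness surface determines the others by algebraic continuation. This is due to de Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado \cite{dHILV}, who also recover a generic stiffness tensor from its slowness polynomial in fixed coordinates.

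\section{Outline of the proof}

This section proves the three theorems from auxiliary results that are established later. The plan is the following.

\begin{itemize}
\item Matching the events of the two media gives a canonical transformation $\kappa$ between the cotangent bundles of their layers. It conjugates both the downgoing and the upgoing flow. We must show that it comes from a map of the base.
\item With converted waves we have $2m$ flows. The sum of their Hamiltonians is the sum of the roots of a polynomial, so it is linear on the fibers. The mean flow therefore preserves fibers, and so does $\kappa$.
\item With P-waves only, we know the length of the chords of the innermost sheet, and its derivative along the flow. Monodromy carries this information to all pairs of roots. It then controls the slowness polynomial and its first derivatives, and Gr\"onwall's inequality closes without loss of derivatives.
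\item The elastic symmetries force an equivalence to be conformal, and Liouville's theorem makes it the identity.
\end{itemize}

\subsection{Auxiliary results}
We use coordinates $(s,y)$ with $s=f$ and write covectors as $p\,dy+r\,ds$. The triple $z=(s,y,p)$ is a covector of a layer, and $-z=(s,y,-p)$. Let $\B$ be the set of those $z$ for which $\lambda_1(p,r)<1$ for some $r$.

Let $Q$ be $P$ divided by its coefficient of $r^{2m}$. It is an even polynomial in $(p,r)$ of degree $2m$. It determines $P$, since $P=1$ at the origin. We write $\Ham_h=-\p_ph\cdot\p_y+\p_yh\cdot\p_p$.

\begin{lemma}[Proven in section~\ref{sec:canonical}]\label{lma:roots}
For $z\in\B$ the roots of $Q$ in $r$ are real. With multiplicities they are
\[
r_{-m}\le\dots\le r_{-2}<r_{-1}<r_1<r_2\le\dots\le r_m,
\]
where $\lambda_{|a|}(p,r_a)=1$ and $r_{-a}(z)=-r_a(-z)$. At a regular root, $f$ increases along the ray if $a>0$ and decreases if $a<0$. Parametrized by $s$, the ray is an integral curve of $X_a=\p_s+\Ham_{r_a}$. The Hessian of $\lambda_1$ in $\xi$ is positive definite, and that of $r_1-r_{-1}$ in $p$ is negative definite.
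\end{lemma}

Let $a>0>b$, with $a=1$ or $b=-1$. Let $\mathcal O_{ab}\subset\B$ be the open set where $(p,r_a)$ and $-(p,r_b)$ are final covectors of descending rays. Each $z\in\mathcal O_{ab}$ defines an event.

\begin{proposition}[Proven in section~\ref{sec:canonical}]\label{prop:kappa}
An event of a layered medium comes from only one pair of descending rays. Suppose that two media agree on $\Gamma$ and that the events defined by $\mathcal O_{ab}$ belong to $\tilde R$. Then there is a unique map $\kappa_{ab}\colon\mathcal O_{ab}\to\tilde{\mathcal O}_{ab}$ such that $z$ and $\kappa_{ab}(z)$ define the same event. It is a smooth local diffeomorphism with these properties.
\begin{enumerate}[(i)]
\item It is the identity over $\Gamma$.
\item Locally $\tilde s\circ\kappa_{ab}=\sigma(s)$ with $\sigma'>0$, and $\kappa_{ab}$ is symplectic on each level of $s$.
\item $r_a-r_b=\sigma'\cdot(\tilde r_a-\tilde r_b)\circ\kappa_{ab}$.
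\item It maps $X_a$ to $\sigma'\tilde X_a$ and $X_b$ to $\sigma'\tilde X_b$.
\end{enumerate}
\end{proposition}

For the next lemma let $n=m=3$ and put
\[
K=r_1-r_{-1},\qquad A=\tfrac12(r_1+r_{-1}).
\]
The function $K$ is even in $p$ and $A$ is odd. A superscript $(k)$ denotes the term of degree $k$ in the Taylor series in $p$ at $p=0$.

Let $\mathcal V$ be the space of even polynomials in $(p,r)$ of degree at most $6$ with no $r^6$ term. Perturbing $Q$ by $q\in\mathcal V$ changes the root $r_{\pm1}$, to first order, by $-(q/\p_rQ)(p,r_{\pm1})$. Denote the resulting variations of $K$ and $A$ by $\dot K[q]$ and $\dot A[q]$, and set
\[
\mathcal L(q_0,q_1,q_2)=\dot K[q_0]+\sum_{i=1}^2\big(\p_{p_i}K\,\dot A[q_i]-\p_{p_i}A\,\dot K[q_i]\big).
\]

\begin{lemma}[Proven in section~\ref{sec:monodromy}]\label{lma:linear}
At a generic point, in coordinates with $A^{(1)}=0$, the following hold for $q,q_0,q_1,q_2\in\mathcal V$.
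\begin{enumerate}[(i)]
\item If $\dot K[q]=0$ near $p=0$ and $\dot A[q]^{(1)}=0$, then $q=0$.
\item Suppose that $\mathcal L(q_0,q_1,q_2)=0$ near $p=0$, that $\dot A[q_i]^{(1)}=0$ for $i=0,1,2$, and that $\dot K[q_i]^{(2)}=0$ for $i=1,2$. Then $q_0=q_1=q_2=0$.
\end{enumerate}
\end{lemma}

Now let $n$ and $m$ be arbitrary, and write $a^*=-\operatorname{sgn}a$. Fix a point of $M$ and a ball of covectors $p$ in $\B$ on which all roots are regular. Let $e=(e_a)$ be real numbers with $e_{\pm1}=0$, and with $e_a=e_b$ whenever $r_a=r_b$. Define functions $\delta_a[e]$ of $p$ by
\begin{equation}\label{eq:delta}
\delta_a-\delta_{a^*}=e_a(r_a-r_{a^*}),\qquad\sum_a\delta_a=0,
\end{equation}
and put $q_e=Q\sum_a\delta_a[e]/(r-r_a)$.

\begin{lemma}[Proven in section~\ref{sec:monodromy}]\label{lma:matching}
If $q_e$ is a polynomial in $(p,r)$, then $e=0$.
\end{lemma}

Finally, let $P_c$ be the slowness polynomial of a stiffness tensor $c$, and let $\mathcal S$ be the manifold of positive symmetric $3\times3$ matrices of determinant one.

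\begin{lemma}[Proven in section~\ref{sec:tensor}]\label{lma:tensor}
If the curve $\det C(\xi)=0$ of $c$ is smooth, then the map $(c',S)\mapsto P_{c'}\circ S$ on $\R^{21}\times\mathcal S$ is injective near $(c,I)$.
\end{lemma}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of theorem~\ref{thm:PP}]
\textbf{(I) The embedding.}
Let $\kappa=\kappa_{1,-1}$. It is defined near the zero section over the lit points. Replacing $z$ by $-z$ exchanges the two rays of an event, so $\kappa(-z)=-\kappa(z)$. Hence $\kappa$ preserves the zero section and restricts there to a local diffeomorphism $\phi$ from the lit points to $\tilde M$.

If $\phi(x)=\phi(x')$, then the events at $(x,0)$ and $(x',0)$ coincide, so $x=x'$. Thus $\phi$ is an open embedding. By proposition~\ref{prop:kappa} it is the identity on $\Gamma$, and $\phi^*d\tilde f$ is a positive multiple of $df$. It remains to prove that $\phi^*\tilde P=P$ on $\Omega$.

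Take a segment $0\le s\le S$ of a normal curve in $\Omega$, starting at $y_0\in\Gamma$. Near it, choose coordinates in which the normal curves are $y=\text{const}$. Then $A^{(1)}=0$, so $A=O(|p|^3)$. Pull the second medium back by $\phi$ and relabel its layers so that $\sigma(s)=s$. Put
\[
X=\tfrac12(X_1+X_{-1})=\p_s+\Ham_A,\qquad\kappa=(s,Y,\Pi),\qquad q=\tilde Q-Q\in\mathcal V.
\]
Proposition~\ref{prop:kappa} gives
\begin{equation}\label{eq:three}
\kappa_*X=\tilde X,\qquad K=\tilde K\circ\kappa,\qquad XK=(\tilde X\tilde K)\circ\kappa,
\end{equation}
where the third identity follows from the first two.

\medskip
\textbf{(II) Expansion at normal incidence.}
The function $Y$ is even in $p$ and equals $y$ at $p=0$. The function $\Pi$ is odd, and $\kappa$ is symplectic. Therefore
\[
Y=y+Y^{(2)}+O(|p|^4),\qquad\Pi=p+O(|p|^3).
\]
We compare terms of degree $0$ and $2$ in $XY=-(\p_p\tilde A)\circ\kappa$ and in $K=\tilde K\circ\kappa$. This gives
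\begin{align}
\tilde A^{(1)}&=0,&\p_sY^{(2)}&=\p_p\big(A^{(3)}-\tilde A^{(3)}\big),\label{eq:jetA}\\
\tilde K^{(0)}&=K^{(0)},&\tilde K^{(2)}-K^{(2)}&=-\p_yK^{(0)}\cdot Y^{(2)}.\label{eq:jetK}
\end{align}

The two identities on the left say that $d\phi$ takes the unit Finsler normal of a layer to the unit Finsler normal in the second medium. Over $\Gamma$ the given identification does the same, and both fix $T\Gamma$. So they coincide, and $q=0$ at $s=0$. Also $\kappa=\id$ at $s=0$.

\medskip
\textbf{(III) The domain.}
Fix a small $\delta>0$ and consider
\[
\mathcal K=\{0\le s\le S,\ |y-y_0|\le\delta(2-s/S),\ |p|\le\rho(2-s/S)\}.
\]
On $\mathcal K$ we have $|\p_pA|\lesssim\rho^2$ and $|\p_yA|\lesssim\rho^3$. So for small $\rho>0$, which we now fix, backward integral curves of $X$ stay in $\mathcal K$ until $s=0$.

Let $u=\kappa-\id$. Let $N(s)$ be the supremum, over the slice of $\mathcal K$ at level $s$, of
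\[
|u|+|Y^{(2)}|+|\p_yY^{(2)}|,
\]
where the last two terms are norms of coefficients. The constants below may depend on $\mathcal K$, on $\kappa$, and on both media.

\medskip
\textbf{(IV) The pointwise estimate.}
We claim that for some $\eps>0$, at base points of $\mathcal K$ with $|q|\le\eps$,
\begin{equation}\label{eq:pointwise}
|q|+|\p_sq|+|\p_yq|\lesssim N(s).
\end{equation}

The roots $r_{\pm1}$ are simple, so they depend smoothly on $p$ and the coefficients of $Q$. By \eqref{eq:three}, $\tilde K-K=O(N)$ for $|p|\le\rho$. Together with \eqref{eq:jetA} this gives
\[
\dot K[q]=O(N+|q|^2),\qquad\dot A[q]^{(1)}=O(|q|^2).
\]
By lemma~\ref{lma:linear}(i), the left sides define an injective linear map of $q$. Its domain has finite dimension and it depends continuously on the base point, so it is uniformly bounded below. Hence $|q|\lesssim N+|q|^2$, and $|q|\lesssim N$ if $\eps$ is small.

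Now put $(q_0,q_1,q_2)=(\p_sq,\p_{y_1}q,\p_{y_2}q)$. By the chain rule,
\[
XK=\mathcal L(\p_sQ,\p_{y_1}Q,\p_{y_2}Q).
\]
The same formula holds in the second medium, with an operator that differs from $\mathcal L$ by $O(|q|)$. The third identity of \eqref{eq:three} therefore gives
\[
\mathcal L(q_0,q_1,q_2)=O(N)\quad\text{for }|p|\le\rho.
\]
Differentiating $\tilde A^{(1)}=A^{(1)}$ in $s$ and $y$ gives $\dot A[q_i]^{(1)}=O(N)$ for $i=0,1,2$. Differentiating the second identity of \eqref{eq:jetK} in $y$ gives $\dot K[q_i]^{(2)}=O(N)$ for $i=1,2$. Lemma~\ref{lma:linear}(ii) now yields $|q_i|\lesssim N$, which proves \eqref{eq:pointwise}.

\medskip
\textbf{(V) Conclusion.}
The first identity of \eqref{eq:three} and the second of \eqref{eq:jetA} imply
\[
|Xu|\lesssim|u|+|q|+|\p_yq|,\qquad
|\p_sY^{(2)}|+|\p_s\p_yY^{(2)}|\lesssim|q|+|\p_yq|.
\]
We integrate the first inequality along $X$ and the second along $\p_s$, starting from $s=0$. By \eqref{eq:pointwise} we get $N(s)\lesssim\int_0^sN$ on any interval $[0,s_*]$ on which $|q|\le\eps$. By Gr\"onwall's inequality $N=0$ on that interval, and hence $q=0$ there. Since $q=0$ at $s=0$ and $q$ is continuous, $q$ vanishes up to $s=S$.
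\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:converted}]
\textbf{(I) Coordinates.}
The flows of $Z$ and $\tilde Z$ from $\Gamma$ give coordinates $(s,y)$ and $(\tilde s,y)$ on open subsets of $M$ and $\tilde M$. The equation $Z=\p_s$ says that $Q$ has no terms of degree $2m-1$ in $r$. Thus
\begin{equation}\label{eq:vieta}
\sum_ar_a=0,\qquad\sum_a\tilde r_a=0.
\end{equation}
These identities survive a relabelling of the layers.

The quadratic part of $-P$ is $\tr C$, which is dual to a Riemannian metric. Let $\phi$ be the map that takes the curve of $Z$ starting at $y\in\Gamma$ to the curve of $\tilde Z$ starting at $y$, preserving arc length in these metrics. It is an open embedding on the set where it is defined. Over $\Gamma$ its differential is the given identification.

Let $\kappa_a$ be the map of proposition~\ref{prop:kappa} for the pair $\{a,a^*\}$, and let $\kappa=\kappa_1=\kappa_{-1}$. All these maps exist, because reflection relations are symmetric in $v$ and $w$.

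Consider a box $[s_1,s_2]\times\mathcal W$ of fully lit covectors, where $\mathcal W$ is the product of a closed ball in $y$ and a closed ball in $p$. On it $\tilde s\circ\kappa_a=\sigma_a(s)$. Call a level $s$ \emph{good} if $\sigma_a(s)$ and $\sigma_a'(s)$ do not depend on $a$ and
\[
\kappa_a(s,y,p)=(\sigma_a(s),y,p)\quad\text{on }\mathcal W.
\]
At a good level, proposition~\ref{prop:kappa}(iii) and \eqref{eq:vieta} give $r_a=\sigma_1'\,\tilde r_a\circ\kappa$ for all $a$ and an open set of $p$. So if all levels are good, the map $(s,y)\mapsto(\sigma_1(s),y)$ pulls $\tilde P$ back to $P$.

\medskip
\textbf{(II) If $s_1$ is good, then all levels are good.}
Suppose that the levels below some $s_*$ are good. Then the curves of $\tilde Z$ converge to the base points of $\kappa(s_*,\cdot)$. These points therefore lie in the coordinate domain, and $s_*$ is good by continuity. So it suffices to treat levels $s>s_1$ close to $s_1$.

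Relabel the second medium so that $\sigma_1(s)=s$, and write $\sigma_a(s)=s+\eps_a(s)$. Then $\eps(s_1)=\eps'(s_1)=0$. Put $E(s)=\int_{s_1}^s|\eps'|$, so that $|\eps|\le E$.

The points $\kappa_a(z)$ and $\kappa(z)$ lie on the same P-ray of the second medium. Hence $\kappa_a=\exp(\eps_a\tilde X_{a^*})\circ\kappa$. Set $d_a=r_a-\tilde r_a\circ\kappa$. Proposition~\ref{prop:kappa}(iii) and \eqref{eq:vieta} give
\begin{equation}\label{eq:d}
d_a-d_{a^*}=\eps_a'\cdot(\tilde r_a-\tilde r_{a^*})\circ\kappa+O(E),\qquad\sum_ad_a=0,
\end{equation}
with the error measured in $C^1(\mathcal W)$. Thus $d_a=O(|\eps'|+E)$ in $C^1(\mathcal W)$.

Since $\kappa$ is symplectic on each level and maps $X_1$ to $\tilde X_1$, its $(y,p)$ components satisfy
\[
\p_s\kappa=-d\kappa\,\Ham_{d_1}.
\]
Integrating in $s$ gives $\kappa-\id=O(E)$.

Fix $y$ and form $\delta_a[e]$ and $q_e$ at the point $(s_1,y)$. The vector $e=\eps'(s)$ is admissible, because equal roots define the same event. From \eqref{eq:delta} and \eqref{eq:d},
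\[
r_a-\tilde r_a=\delta_a[\eps']+O\big(E+(s-s_1)|\eps'|\big).
\]
Expanding $\prod(r-\tilde r_a)-\prod(r-r_a)$, we get for $p$ in the ball and $|r|\le1$
\[
\tilde Q-Q=q_{\eps'}+O\big(E+(s-s_1)|\eps'|+|\eps'|^2\big).
\]

The left side is a polynomial of degree at most $2m$. By lemma~\ref{lma:matching}, the distance from $q_e$ to the space of such polynomials is a norm of $e$. For $s$ near $s_1$ we conclude that $E'=|\eps'|\lesssim E$. Hence $E=0$, so $\eps=0$ and $\kappa_a=\kappa=\id$.

\medskip
\textbf{(III) Conclusion.}
The level $s=0$ is good, by proposition~\ref{prop:kappa}(i) and (iii) and because the media agree on $\Gamma$. Every point of the set $\Omega$ of part (i) lies in the interior of the base of a fully lit box with $s_1=0$. On that base $(s,y)\mapsto(\sigma_1(s),y)$ preserves $P$. It therefore preserves arc length, and so it equals $\phi$. This proves (i).

For (ii) we may assume that $\p M$ is connected. The flow of $Z$ identifies $M$ with $\p M\times[0,S)$. Let $s_0$ be the supremum of those $s$ for which $\phi$ is an equivalence on $\{f<s\}$. By (i) and compactness, $s_0>0$. Suppose that $s_0<S$.

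Each point of the layer $s_0$ is interior to the base of a fully lit box with $s_1<s_0<s_2$. The rays belonging to levels $s<s_0$ of this box stay in $\{f<s_0\}$. There $\phi$ maps them to descending rays with the same initial covectors and durations. By the uniqueness in proposition~\ref{prop:kappa}, these levels are good. By (II), all levels of the box are good.

So $\phi$ is an equivalence near every point of the compact layer $s_0$. This contradicts the choice of $s_0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:cartesian}]
Let $U$ be the interior, in $\Omega$, of the set where $\phi(x)=x$ and $c=\tilde c$. Let $x_0\in\Omega$ lie in $\Gamma$ or in the closure of $U$. Then $\phi(x_0)=x_0$, $d\phi(x_0)=I$ and $c(x_0)=\tilde c(x_0)$. It suffices to show that $x_0\in U$.

Near $x_0$ write $d\phi^{-T}=\lambda OS$, with $\lambda>0$, $O$ orthogonal and $S\in\mathcal S$. Rotating $\tilde c(\phi(x))$ by $O$ and multiplying it by $\lambda^2$ gives a stiffness tensor $c'(x)$ with
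\[
P_{c'(x)}\circ S(x)=P_{c(x)}.
\]
Both $(c'(x),S(x))$ and $(c(x),I)$ are close to $(c(x_0),I)$. By lemma~\ref{lma:tensor}, $S=I$ and $c'=c$.

Thus $\phi$ is conformal on a connected neighborhood of $x_0$. By Liouville's theorem it is a M\"obius map there. Its differential equals $I$ at infinitely many points, whereas the differential of a non-affine M\"obius map takes each value at most twice. So $\phi$ is affine, and hence the identity. Then $\tilde c=c'=c$ near $x_0$.
\end{proof}

\section{From the reflection relation to canonical transformations}\label{sec:canonical}

\begin{proof}[Proof of lemma~\ref{lma:roots}]
Choose $r_0$ with $\lambda_1(p,r_0)<1$. Each $\lambda_j(p,\cdot)$ tends to infinity in both directions, so it equals $1$ somewhere on each side of $r_0$. At any point, $\det(I-C)$ vanishes to order at least $\dim\ker(I-C)$. Since $Q$ has degree $2m$, these are all the roots, and each $\lambda_j$ has exactly one on each side. Their ordering follows from that of the eigenvalues, and $r_{-a}(z)=-r_a(-z)$ because $C$ is even.

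Let $u$ be a unit eigenvector at a root $r_a$. The convex function $r\mapsto u\cdot C(p,r)u$ is less than $1$ at $r_0$ and equals $1$ at $r_a$. Its derivative at $r_a$ is therefore nonzero and has the sign of $a$. At a regular root this derivative is $\p_r\lambda_{|a|}$. Dividing Hamilton's equations by it gives $X_a$.

Finally, $\lambda_1$ is the maximum over unit vectors $u$ of the positive definite quadratic forms $u\cdot C(\xi)u$. Its Hessian at a point is at least that of the form attaining the maximum. So the surface $\lambda_1=1$ is strongly convex, and $r_1$ and $-r_{-1}$ are strongly concave.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:kappa}]
\textbf{(I) Events determine their rays smoothly.}
Let $(v,w,t)$ be an event whose rays $\gamma_v,\gamma_w$ have durations $T_1,T_2$ and end at depth $s$. For small $\delta>0$ both rays continue for a further time $\delta$ with $f$ increasing. Let $(v',w',t')$ be another event, with durations $T_1',T_2'$ and depth $s'$. We claim that $|T_i'-T_i|<\delta$ if it is close enough to $(v,w,t)$.

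If not, then by symmetry we may assume that $T_1'\ge T_1+\delta/2$ and $T_2'\le T_2-\delta/4$. The second inequality forces $T_2>0$. Since the rays are descending and depend continuously on their initial covectors,
\[
s'\ge f\big(\gamma_{v'}(T_1+\delta/2)\big)>s,\qquad s'=f\big(\gamma_{w'}(T_2')\big)<s.
\]
This is a contradiction.

Taking the two events equal and letting $\delta\to0$ shows that an event determines its rays. For nearby events, $T_1'$ is the solution near $T_1$ of
\[
f\big(\gamma_{v'}(T_1')\big)=f\big(\gamma_{w'}(t'-T_1')\big).
\]
The two sides have derivatives of opposite signs in $T_1'$. By the implicit function theorem, $T_1'$ is the restriction of a smooth function of $(v',w',t')$. The same then holds for the final covectors. When $t=0$ we first extend the Hamiltonians smoothly across the boundary.

\medskip
\textbf{(II) The map.}
For $j>0$ let $v_j(z)$ and $T_j(z)$ be the initial covector and the duration of the descending ray ending at $(p,r_j)$. Where defined, they are smooth, by transversality at $\Gamma$. For $j<0$ put $v_j(z)=-v_{-j}(-z)$ and $T_j(z)=-T_{-j}(-z)$. The event of $z\in\mathcal O_{ab}$ is then $(v_a,-v_b,T_a-T_b)$.

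Consider the two rays of the second medium that produce this event. The set $\{j:\tilde\lambda_j=1\}$ is constant along a ray, and the eigenvalues of the two media agree over $\Gamma$. So these rays have the same indices as in the first medium.

One of them is a P-ray transversal to the layer at its end. The line of covectors through its final covector, in the direction $d\tilde f$, therefore meets $\{\tilde\lambda_1<1\}$. By Snell's law and lemma~\ref{lma:roots}, the two final covectors are $(\tilde p,\tilde r_a)$ and $-(\tilde p,\tilde r_b)$ for one point $\kappa(z)\in\tilde{\mathcal O}_{ab}$.

By (I), the map $\kappa=\kappa_{ab}$ is unique and smooth. Events with $t=0$ show that it is the identity over $\Gamma$. By construction,
\begin{equation}\label{eq:match}
\tilde v_a\circ\kappa=v_a,\qquad\tilde v_b\circ\kappa=v_b,\qquad(\tilde T_a-\tilde T_b)\circ\kappa=T_a-T_b.
\end{equation}

\medskip
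\textbf{(III) The Liouville form.}
Let $\theta$ be the Liouville form. The flow of the homogeneous Hamiltonian $\sqrt{\lambda_{|j|}}$ preserves $\theta$, and on the unit level $\theta$ equals $1$ on its generator. Therefore
\[
\theta_j:=p\,dy+r_j\,ds=v_j^*\theta+dT_j.
\]
The form $v_j^*\theta$ involves only the restriction of $v_j$ to $T\Gamma$, so it means the same in both media. Now \eqref{eq:match} gives
\[
\kappa^*d\tilde\theta_a=d\theta_a,\qquad\kappa^*d\tilde\theta_b=d\theta_b,\qquad
\kappa^*\big((\tilde r_a-\tilde r_b)\,d\tilde s\big)=(r_a-r_b)\,ds.
\]

The last identity shows that locally $\tilde s\circ\kappa=\sigma(s)$ with $\sigma'>0$, and it gives (iii). The first then shows that $\kappa$ is symplectic on the levels of $s$, so it is a local diffeomorphism. Finally, $X_j$ spans the kernel of $d\theta_j$ and $X_js=1$, which gives (iv).
\end{proof}

\section{Monodromy of the slowness surface}\label{sec:monodromy}

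In this section the base point is fixed and $p$ may be complex.

\begin{proof}[Proof of lemma~\ref{lma:linear}]
We homogenize $Q$ and the elements of $\mathcal V$ to degree $6$ with a variable $\tau$. They are then even in $\tau$, and at $\tau=0$ the polynomial $Q$ is a multiple of $\det C$.

By (G1) the curve $\det C=0$ is smooth, hence connected, and its projection from $[\nu]$ is simply branched. Its monodromy group is thus transitive and generated by transpositions. Such a group is the full symmetric group on the six roots.

A loop in $\{\tau=0\}$ that avoids the discriminant of $Q$ still avoids it when moved to a small constant $\tau\ne0$. It can then be rescaled to $\tau=1$. Consequently, \emph{analytic continuation in $p\in\C^2$ takes $(r_1,r_{-1})$ to any ordered pair of distinct roots.}

\medskip
(i) The function $q/\p_rQ$ has the same value at $r_1$ and $r_{-1}$. By continuation it has the same value $\ell(p)$ at all six roots, for $p$ off the discriminant. Both $q$ and $\p_rQ$ have degree at most $5$ in $r$, so $q=\ell\,\p_rQ$. Comparing coefficients of $r^5$ shows that $\ell$ is linear in $p$. As $\dot A[q]=-\ell$, the hypothesis gives $\ell=0$.

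\medskip
(ii) Write $\p_0=\p_r$ and $\p_i=\p_{p_i}$ for $i=1,2$, and put
\[
F(p,r,r')=\sum_{i=0}^2\big(\p_iQ(p,r)\,q_i(p,r')-\p_iQ(p,r')\,q_i(p,r)\big).
\]
Using $\p_ir_{\pm1}=-\p_iQ/\p_rQ$ and $r_{\pm1}=A\pm K/2$, we find that
\[
\mathcal L(q_0,q_1,q_2)=\frac{F(p,r_1,r_{-1})}{\p_rQ(p,r_1)\,\p_rQ(p,r_{-1})}.
\]
So $F(p,r_1,r_{-1})=0$. By continuation and antisymmetry, $F$ vanishes at every pair of roots. Its degree in each of $r$ and $r'$ is at most $5$, so $F=0$. The same holds after homogenizing.

For fixed $(p,\tau)$, regard $\p_iQ$ and $q_i$ as vectors in the space of polynomials in $r$. We have shown that $\sum_i\p_iQ\wedge q_i=0$. Where the $\p_iQ$ are linearly independent, Cartan's lemma gives a unique matrix $S$ with
\[
q_i=\sum_{j=0}^2S_{ij}(p,\tau)\,\p_jQ,\qquad S_{ij}=S_{ji}.
\]
This matrix is holomorphic, homogeneous of degree one, and even in $\tau$. By (G2) it is defined outside finitely many lines in $\C^3$, so it extends to $\C^3$ by the Hartogs theorem. Therefore $S$ is linear in $p$ and independent of $\tau$.

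It follows that
\[
\dot A[q_i]=-S_{i0}+\sum_{j=1}^2S_{ij}\,\p_jA,\qquad\dot K[q_i]=\sum_{j=1}^2S_{ij}\,\p_jK.
\]
Since $A=O(|p|^3)$, the conditions $\dot A[q_i]^{(1)}=0$ give $S_{i0}=S_{0i}=0$ for all $i$.

After a linear change of $y$ we may assume that $K^{(2)}=-|p|^2/2$, by lemma~\ref{lma:roots}. For $i,j\ge1$ write $S_{ij}=\sum_kS_{ijk}p_k$. The conditions $\dot K[q_i]^{(2)}=0$ say that $S_{ijk}$ is antisymmetric in $j,k$. It is also symmetric in $i,j$, so it vanishes. Hence all $q_i$ vanish.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lma:matching}]
Let $B$ be the fiber of $\B$, a bounded convex open set. On $\bar B$ the three groups of roots
\[
\{r_a:a\le-2\},\qquad\{r_{-1},r_1\},\qquad\{r_a:a\ge2\}
\]
are disjoint, because $\lambda_1>\lambda_2$. On a small complex neighborhood of $\bar B$, therefore, $Q$ is a product of three holomorphic monic factors corresponding to these groups.

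The discriminant of the middle factor is $(r_1-r_{-1})^2$. By strong convexity it vanishes to exactly first order on $\p B$. Choose a loop in this neighborhood that starts in the given ball and goes once around this zero set, avoiding the points where distinct branches of roots meet. Continuation along it induces a permutation $g$ of the distinct roots. It exchanges $r_1$ and $r_{-1}$, and it preserves the other two groups and all multiplicities.

The residue of $q_e/Q$ at $r_a$ is $\delta_a$ times the multiplicity of $r_a$. Since $q_e$ is a polynomial, continuation takes $\delta_a$ to $\delta_{ga}$.

Let $a\ge2$. We continue the identity $\delta_a-\delta_{-1}=e_a(r_a-r_{-1})$ and use $\delta_1=\delta_{-1}$. Comparing the result with \eqref{eq:delta} for $ga$ gives
\[
e_{ga}(r_{ga}-r_{-1})=e_a(r_{ga}-r_1).
\]
On the real ball, $0<r_{ga}-r_1<r_{ga}-r_{-1}$. Thus $|e_{ga}|<|e_a|$ unless both vanish. Choosing $ga$ so that $|e_{ga}|$ is largest in its group shows that $e_a=0$ for all $a\ge2$. The case $a\le-2$ is the same.
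\end{proof}

\section{From the slowness surface to the stiffness tensor}\label{sec:tensor}

\begin{proof}[Proof of proposition~\ref{prop:generic}]
We allow $c$ and $\nu$ to be complex, with $\det C(\nu)\ne0$. Condition (G1) is Zariski open. So is (G2), by upper semicontinuity of the fiber dimension of a projective family. The parameter space is irreducible and its real points are Zariski dense. It is therefore enough to give one complex example for each condition.

For (G1) take a tensor of cubic symmetry,
\[
C(\xi)=\mu|\xi|^2I+a\operatorname{diag}(\xi_1^2,\xi_2^2,\xi_3^2)+b\,\xi\xi^T,
\]
where $|\xi|^2=\sum\xi_i^2$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $\xi_i^2$. Then
\[
\det C=\mu^2(\mu+a+b)\,e_1^3+\mu a(a+2b)\,e_1e_2+a^2(a+3b)\,e_3.
\]
The map from $(\mu,a,b)$ to these three coefficients has Jacobian $-24$ at $(1,1,1)$, so its image is dense. The smooth Fermat curve
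\[
\xi_1^6+\xi_2^6+\xi_3^6=e_1^3-3e_1e_2+3e_3=0
\]
belongs to the same linear system. Hence $\det C=0$ is smooth for some $(\mu,a,b)$. This curve has finitely many bitangents and inflectional tangents. Any $[\nu]$ that lies on none of them, and not on the curve, satisfies (G1).

For (G2) take $C=\operatorname{diag}(\xi_1^2,\xi_2^2,\xi_3^2)$ and $\nu=(1,2,3)$. A linear relation with coefficients $\alpha_i$ among the three polynomials means that
\[
\sum_{i=1}^3\alpha_i\Big(\frac1{\xi_i+r\nu_i-\tau}+\frac1{\xi_i+r\nu_i+\tau}\Big)=0\quad\text{for all }r.
\]

Suppose first that $\tau\ne0$. The $i$th term has two poles, at distance $2|\tau|/\nu_i$ from each other, and both have residue $\alpha_i/\nu_i$. The three pairs of poles are distinct. In a nontrivial relation every pole of a nonzero term must be shared with another nonzero term. So the three pairs form a triangle. Then any two of the three residues have sum zero, which forces $\alpha=0$.

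If $\tau=0$, a nontrivial relation requires $\xi_i/\nu_i=\xi_j/\nu_j$ for some $i\ne j$. This gives only three points of the projective plane.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lma:tensor}]
We show that the differential at $(c,I)$ is injective. Let $(\dot c,L)$ lie in its kernel, where $L$ is symmetric and traceless. Let $\dot C(\xi)$ be the corresponding variation of the Christoffel matrix of $c'$ evaluated at $S\xi$. The homogeneous parts of $P$ are the coefficients of the characteristic polynomial of $C$. Hence
\begin{equation}\label{eq:isospectral}
\tr(C^k\dot C)=0,\qquad k=0,1,2,
\end{equation}
for all $\xi\in\C^3$.

\medskip
\textbf{(I)} The algebraic set
\[
\{[\xi,\tau]\in\PP^3:\operatorname{rank}(\tau^2I-C(\xi))\le1\}
\]
is finite. Otherwise it would meet the plane $\tau=0$, and that would give a singular point of the curve $\det C=0$. So outside finitely many points of $\PP^2$, all eigenspaces of $C(\xi)$ have dimension one.

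At such a $\xi$ the matrices $I,C,C^2$ are independent and span the centralizer of $C$. In particular no nonzero skew matrix commutes with $C$. So $W\mapsto[W,C]$ maps the skew matrices injectively into the three-dimensional space of symmetric solutions of \eqref{eq:isospectral}, and hence onto it.

Thus $\dot C=[W(\xi),C]$ for a unique skew matrix $W(\xi)$. It is holomorphic on the complement of a finite set in $\PP^2$, so it is constant. By uniqueness it is real.

\medskip
\textbf{(II)} Put $B(\xi,u)=u\cdot C(\xi)u$, and let $B_{\dot c}$ be the same form for $\dot c$. The elastic symmetries make both forms symmetric under the exchange of $\xi$ and $u$. The identity $\dot C=[W,C]$ reads
\begin{equation}\label{eq:B}
B_{\dot c}+(L\xi)\cdot\p_\xi B+(Wu)\cdot\p_uB=0.
\end{equation}
Exchange $\xi$ and $u$ and subtract. With $N=L-W$ we get
\[
(N\xi)\cdot\p_\xi B=(Nu)\cdot\p_uB,\quad\text{that is,}\quad B(e^{tN}\xi,e^{-tN}u)=B(\xi,u).
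\]
Taking determinants shows that $e^{tN}$ preserves the curve $\det C=0$. A smooth plane sextic has only finitely many automorphisms, so $N$ is scalar. It is traceless, so $N=0$, and therefore $L=W=0$.

Now \eqref{eq:B} gives $B_{\dot c}=0$. This means that $\dot c$, as a quadratic form on symmetric matrices, vanishes on all matrices $\xi u^T+u\xi^T$. These are Zariski dense in the irreducible cubic hypersurface of singular symmetric matrices. A quadratic form vanishing there is zero, so $\dot c=0$.
\end{proof}

\end{document}
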